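\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\zz}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
\newcommand{\ct}{\mathcal T}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[The Rogers-Ramanujan identities by one involution]
      {A proof of the Rogers-Ramanujan identities by one involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the first Rogers-Ramanujan identity by a sign-reversing involution
on partitions into distinct odd parts. The involution has a single rule,
and the only other ingredient is the Jacobi triple product identity.
The same rule proves the second identity.
\end{abstract}

\maketitle

\section*{Introduction}

The Rogers-Ramanujan identities have long had a reputation for being much
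harder to prove than to state. Short algebraic proofs exist, notably those
of Rogers and Ramanujan~\cite{RR}, Bressoud~\cite{B2}, Chapman~\cite{Ch}
and Cigler~\cite{Ci}. Each of them introduces a more general identity with
an extra parameter and verifies it by computation. Combinatorial proofs,
from Schur's~\cite{S} to that of Boulet and Pak~\cite{BP}, explain more,
but their maps take considerable work to define and to check.

The proof given here is both short and combinatorial. Take an even number
of distinct odd parts, and pair them off starting from the smallest. Find
the first pair whose members do not differ by~$2$, and call its smaller
member~$a$. Now exchange $a+4$ with $a+6$, $a+8$ with $a+10$, and so on.
With a suitable sign and weight, this rule cancels everything except the
sum side of the first identity. No recurrence for the series, no
$q$-binomial coefficient and no passage to a limit is needed.

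The rule is a form of the reflection principle. Its closest relatives are
the bijection on two-rowed arrays of Krattenthaler and Mohanty~\cite{KM}
and the successive rank sieve of Andrews and Bressoud~\cite{A1,B1}. Our
contribution is an encoding in which the reflection has no cases and is
checked in two displayed lines. Details of these connections, and a
comparison with other proofs, are left to Section~\ref{sec:final}.

The proof has two parts. In Section~\ref{sec:alg} the triple product
identity reduces the theorem to a \emph{cancellation equation}.
In Section~\ref{sec:comb} the involution proves that equation.

\section{The algebraic part}\label{sec:alg}

Write $(t)_k=(1-t)(1-t^2)\cdots(1-t^k)$, with $(t)_0=1$, and
$P(t)=\prod_{i\ge1}(1-t^i)^{-1}$. We take $0<t<1$, so that all sums and
products below converge absolutely. Our goal is the first
\emph{Rogers-Ramanujan identity}:
\[
(\blacklozenge)\qquad
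\sum_{k=0}^\infty\frac{t^{k^2}}{(t)_k}
\;=\;\prod_{i=0}^\infty\frac1{(1-t^{5i+1})(1-t^{5i+4})}\,.
\]
We use the \emph{Jacobi triple product identity}
(see \cite[Theorem~2.8]{A2}, or \S\ref{sec:jtp} for a proof):
for $0<q<1$ and $z\ne0$,
\[
(\ast)\qquad
\prod_{i=0}^\infty(1+zq^i)(1+z^{-1}q^{i+1})
\;=\;P(q)\sum_{c\in\zz}z^c\,q^{c(c-1)/2}.
\]
At $q=t^5$ and $z=-t^2$ it says that $\sum_j(-1)^jt^{j(5j-1)/2}$ is the
product of $1-t^n$ over all positive $n\equiv0,2,3\pmod 5$. Hence
$(\blacklozenge)$ is equivalent to \emph{Schur's identity}:
\[
(\lozenge)\qquad
\sum_{k=0}^\infty\frac{t^{k^2}}{(t)_k}
\;=\;P(t)\sum_{j\in\zz}(-1)^j\,t^{j(5j-1)/2}.
\]

Let $\cd$ be the set of partitions into distinct odd parts, viewed as
finite sets. For odd~$s$, put $\chi(s)=1$ if $s\equiv1\pmod4$ and
$\chi(s)=-1$ if $s\equiv3\pmod4$. The \emph{size} and the \emph{charge}
of $\la\in\cd$ are
\[
|\la|=\sum_{s\in\la}s \qquad\text{and}\qquad c(\la)=\sum_{s\in\la}\chi(s).
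\]
Let $\ce\subset\cd$ consist of the partitions with an even number of parts,
or equivalently with even charge. Give $\la\in\ce$ the \emph{sign} and the
\emph{weight}
\[
\sgn(\la)=(-1)^{c(\la)/2},\qquad
w(\la)=\frac{|\la|}4+\frac{c(\la)^2}8\,.
\]
In the next section we prove the following:
\[
\textbf{(cancellation equation)}\qquad
\sum_{\la\in\ce}\sgn(\la)\,t^{w(\la)}
\;=\;\sum_{k=0}^\infty\frac{t^{k^2}}{(t)_k}\,.
\]

To deduce Schur's identity, apply $(\ast)$ with $q=t$ and with $zt^{1/4}$
in place of~$z$:
\[
(\ast\ast)\qquad
\begin{aligned}
\sum_{\la\in\cd}z^{c(\la)}t^{|\la|/4}
&=\prod_{i=0}^\infty\bigl(1+zt^{(4i+1)/4}\bigr)
                    \bigl(1+z^{-1}t^{(4i+3)/4}\bigr)\\
&=P(t)\sum_{c\in\zz}z^c\,t^{c(2c-1)/4}.
\end{aligned}
\]
By the coefficient of $z^{2j}$, the partitions of charge $2j$ contribute
\[
(-1)^j\,t^{j^2/2}\cdot P(t)\,t^{j(4j-1)/2}\;=\;P(t)\,(-1)^j\,t^{j(5j-1)/2}
\]
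to the left side of the cancellation equation. Summing over $j$ gives
$(\lozenge)$, and with it $(\blacklozenge)$.

\section{The combinatorial part}\label{sec:comb}

\subsection{Definitions}\label{sec:def}
List the parts of $\la\in\ce$ in increasing order and group them into
\emph{pairs}: the first with the second, the third with the fourth, and
so on. A pair of the form $\{2n-1,2n+1\}$ is a \emph{twin}. It has
size~$4n$ and charge~$0$. Let $\ct\subset\ce$ be the set of partitions all
of whose pairs are twins, including the empty partition.

An element of $\ct$ with $k$ twins $\{2n_i-1,2n_i+1\}$ is the same thing
as a sequence of positive integers $n_1,\dots,n_k$ with $n_{i+1}\ge n_i+2$.
Its sign is $+1$ and its weight is $n_1+\dots+n_k$. Subtracting
$1,3,\dots,2k-1$ from the $n_i$ leaves an arbitrary partition with at most
$k$ parts. Therefore
\[
(\dag)\qquad
\sum_{\la\in\ct}\sgn(\la)\,t^{w(\la)}
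\;=\;\sum_{k=0}^\infty\frac{t^{k^2}}{(t)_k}\,.
\]

\subsection{Proof of the cancellation equation}
Let $\la\in\ce\smallsetminus\ct$, and let $a$ be the smaller member of the
first pair that is not a twin. Then $a+2\notin\la$. Call the set of parts
greater than~$a$ the \emph{tail}. Define $\wh\la=\vp(\la)$ by keeping the
parts $\le a$ and applying to the tail the permutation
\[
a+4\leftrightarrow a+6,\qquad a+8\leftrightarrow a+10,\qquad
a+12\leftrightarrow a+14,\qquad\dots
\]
For example, $a=9$ in both of the partitions
\[
\{3,5,\mathbf 9,13,15,21,25,29\}
\;\overset{\vp}{\longleftrightarrow}\;
\{3,5,\mathbf 9,13,15,23,27,31\}.
\]
Their sizes are $120$ and $126$, and their charges are $4$ and $-2$.
So both have weight~$32$, and their signs are opposite.

\begin{lemma}\label{lem}
The map $\vp$ is an involution on $\ce\smallsetminus\ct$ which preserves
the weight and reverses the sign.
\end{lemma}

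\begin{proof}
The partition $\wh\la$ has as many parts as $\la$, has the same parts
$\le a$, and does not contain $a+2$. So it lies in $\ce\smallsetminus\ct$
and has the same~$a$. Hence $\vp(\wh\la)=\la$.

Put $\ep=\chi(a)$, and let $d$ be the charge of the tail of~$\la$.
A part $s$ of the tail moves to $s+2\ep\chi(s)$, which reverses its
charge. The parts below~$a$ form twins, so their total charge is~$0$. Thus
\[
c(\la)=\ep+d,\qquad c(\wh\la)=\ep-d,\qquad |\wh\la|=|\la|+2\ep d .
\]
The signs are opposite because $c(\la)/2+c(\wh\la)/2=\ep$ is odd.
The weights agree because
\[
w(\wh\la)-w(\la)=\frac{2\ep d}4+\frac{(\ep-d)^2-(\ep+d)^2}8=0.\qedhere
\]
\end{proof}

By the lemma, the terms indexed by $\ce\smallsetminus\ct$ cancel. What is
left is $(\dag)$. This proves the cancellation equation, and the proof of
$(\lozenge)$ and $(\blacklozenge)$ is complete.

\section{Final remarks}\label{sec:final}

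\subsection{}
The second Rogers-Ramanujan identity needs no new idea. Positivity of the
parts was not used in Lemma~\ref{lem}, and $\vp$ never moves the smallest
part. So we may replace $\ce$ by the family of sets $\la=\{-1\}\cup\mu$,
where $\mu\in\cd$ has an odd number of parts. The sets that survive
consist of the twin $\{-1,1\}$, of weight~$0$, followed by twins with
$n_1\ge2$. If $c(\la)=2j$ then $c(\mu)=2j+1$, so by $(\ast\ast)$ the sets
of charge $2j$ contribute $(-1)^jP(t)$ times $t$ to the power
\[
-\frac14+\frac{(2j+1)(4j+1)}4+\frac{j^2}2=\frac{j(5j+3)}2\,.
\]
Together with $(\ast)$ at $q=t^5$ and $z=-t^4$, this gives
\[
\sum_{k=0}^\infty\frac{t^{k^2+k}}{(t)_k}
=P(t)\sum_{j\in\zz}(-1)^jt^{j(5j+3)/2}
=\prod_{i=0}^\infty\frac1{(1-t^{5i+2})(1-t^{5i+3})}\,.
\]

\subsection{}
Simplicity is partly a matter of judgment, so we list what the simplest
proofs known to us require in addition to the triple product identity.
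In~\cite{RR} one must produce a two-variable series and verify a
$q$-difference equation for it. Bressoud~\cite{B2} proves a transformation
of finite sums, iterates it down to the $q$-binomial theorem, and takes a
limit. Chapman~\cite{Ch}, Paule~\cite{Pa} and Prodinger~\cite{Pr} prove
finite forms of $(\lozenge)$ by recurrences and take a limit.
Cigler~\cite{Ci} proves a $q$-binomial identity by recurrences, applies the
$q$-Vandermonde sum, and takes a limit. Rosengren~\cite{Ro} combines three
quadratic transformations with dissections of theta functions.

On the combinatorial side, Schur's involution~\cite{S} acts on pairs of
partitions and has several cases. Boulet and Pak~\cite{BP} construct two
bijections for a new rank statistic and iterate one of them. Chen, Hou and
Sun~\cite{CHS} use a bijection with four cases to obtain a recurrence.
Here the corresponding work is one extra substitution in $(\ast)$, the
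standard count $(\dag)$, and Lemma~\ref{lem}.

We do not recover the rank generating functions that~\cite{BP} obtains
along the way. Nor is our proof a direct bijection between the two sides
of $(\blacklozenge)$.

\subsection{}
To see how $\vp$ relates to earlier work, write the parts of $\la$ as
$4x_i+1$ and $4y_i+3$, and place the $x_i$ and the $y_i$ in two decreasing
rows. When $c(\la)=0$, this array is the Frobenius symbol of a partition
of $|\la|/4$, and $\la\in\ct$ exactly when all the successive ranks
$x_i-y_i$ lie in $\{0,1\}$. Such partitions were counted by
Andrews~\cite{A1} and Bressoud~\cite{B1} with a sieve.

In these coordinates $\vp$ exchanges the portions of the two rows beyond
the first violation, with or without a shift according to which bound is
violated. That device is not ours. It is the reflection on two-rowed
arrays used by Krattenthaler and Mohanty~\cite{KM} for lattice paths
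between two lines; see also the related work of Burge~\cite{Bu} and of
Gessel and Krattenthaler~\cite{GK}. Interleaving the rows modulo~$4$ turns
the two boundary conditions into one and the two reflections into one, and
it reduces the bookkeeping of exponents to the invariance of
$2|\la|+c(\la)^2$. We have not found this form of the argument in the
literature.

\subsection{}
The involution also has algebraic ancestors. It preserves the number of
parts. The partitions with $2k$ parts and charge $2j$ have $k+j$ parts
$\equiv1$ and $k-j$ parts $\equiv3\pmod4$, so their weight generating
function is $t^{k^2+j(3j-1)/2}/\bigl((t)_{k+j}(t)_{k-j}\bigr)$.
Lemma~\ref{lem} therefore proves an identity going back to Rogers~\cite{R}:
\[
\sum_{j=-k}^k\frac{(-1)^j\,t^{j(3j-1)/2}}{(t)_{k+j}\,(t)_{k-j}}
=\frac1{(t)_k}\,.
\]
Cigler~\cite{Ci} starts from a finite form of this identity. In his
recurrences certain sums vanish under $j\mapsto\pm1-j$, which is how $\vp$
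acts on~$j$. Also, the left side of the cancellation equation is the
constant term of a product of two theta functions. An integral of that
kind underlies the proof of Garrett, Ismail and Stanton~\cite{GIS}, and it
suggested our choice of weight.

\subsection{}\label{sec:jtp}
For completeness we recall the classical proof of $(\ast)$ by Frobenius
symbols (see~\cite{A3}). Write the product as $F(z)=\sum_cF_cz^c$.
Comparing factors gives $F(z)=zF(qz)$. Hence $F_c=q^{c-1}F_{c-1}$ for all
$c\in\zz$, and $F_c=q^{c(c-1)/2}F_0$. The constant term $F_0$ counts, by
total sum, the pairs consisting of a finite set of nonnegative integers
and an equally large set of positive integers. These pairs are in
bijection with partitions: for each diagonal cell of the Young diagram,
record the number of cells strictly to its right and the number weakly
below it. Thus $F_0=P(q)$.

\end{document}
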